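# Locally homogeneous pp-waves via Bochner's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Globke and Leistner proved that a strongly indecomposable pp-wave is a plane wave if it is locally homogeneous along its wave fronts and its curvature has rank greater than one on a dense set. We give a short proof by Euclidean calculus on a single wave front. It uses no Killing fields, no Lie theory and no indecomposability. The method also settles the rank one case, and proves their conjecture that indecomposable locally homogeneous pp-waves of dimension greater than three are plane waves.

## 1. Introduction

A *pp-wave* is a smooth non-flat Lorentzian manifold $(M,g)$ of dimension $n+2$ with a parallel null vector field $V$ such that
$$R(X,Y)=0\qquad\text{for all }X,Y\in V^\perp .$$
It is a *plane wave* if also $\nabla_XR=0$ for all $X\in V^\perp$. The distribution $V^\perp$ is parallel, hence integrable. We call $(M,g)$ *locally $V^\perp$-homogeneous* if, for any points $p,q$ in the same leaf of $V^\perp$, some isometry defined near $p$ maps $p$ to $q$. The isometry is not assumed to preserve $V$ or its direction. Every locally homogeneous pp-wave has this property.

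**Theorem 1.** *A locally $V^\perp$-homogeneous pp-wave whose curvature operator on $\Lambda^2TM$ has rank greater than one on a dense set is a plane wave.*

### Previous results

Theorem 1 is the main theorem of Globke and Leistner [GL, Theorem 1]. They also assume that $M$ is *strongly indecomposable*, that is, nowhere a local product. The four-dimensional case goes back to Jordan, Ehlers and Kundt [JEK] for Ricci-flat metrics, and to Sippel and Goenner [SG] in general.

To my knowledge, the proof in [GL] is the only previous one in arbitrary dimension. It passes from local isometries to Killing fields, constructs normal Brinkmann coordinates, and reduces the Killing equation in these coordinates. It then maps a Lie algebra of Killing fields to $\mathfrak{so}(n)\ltimes\mathbb R^n$, applies the classification of Bérard-Bergery and Ikemakhen [BI], and ends with a case analysis of the components of $\nabla R$.

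The rank one case is left open in [GL], with the conjecture that every indecomposable locally homogeneous pp-wave of dimension greater than three is a plane wave. Homogeneous plane waves were classified in [BO], and locally homogeneous three-dimensional pp-waves in [GGN]. Left-invariant pp-waves have recently been described on four-dimensional Lie groups [GRV] and on almost abelian Lie groups [EM].

### What is new

Sections 2 and 3 give a self-contained proof of Theorem 1 that needs none of the steps just listed, and no indecomposability. On a leaf, the curvature is a symmetric matrix $S$ with totally symmetric derivative. Isometries preserve $S$ up to a *constant* factor, so they preserve $d\log|S|$. Bochner's formula then makes $\log|S|$ affine, and it follows quickly that $S$ is constant or has rank one.

Section 4, which is not needed for Theorem 1, determines all the exceptions in rank one.

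**Theorem 2.** *Let $(M,g)$ be a connected, locally $V^\perp$-homogeneous pp-wave that is not a plane wave. Then there are $\varepsilon=\pm1$ and $\alpha>0$ such that $(M,g)$ is everywhere locally isometric to*
$$2\,du\,dv-2\varepsilon\alpha^{-2}e^{\alpha x_1}du^2+dx_1^2+\dots+dx_n^2. \tag{1}$$

These metrics are the known homogeneous three-dimensional examples [GGN, GL] multiplied by $\mathbb R^{n-1}$. The conjecture follows, under a weaker homogeneity assumption.

**Corollary 3.** *A connected, locally $V^\perp$-homogeneous pp-wave of dimension greater than three whose holonomy algebra acts indecomposably is a plane wave.*

The two Laplacian computations in Section 2 are the flat cases of the formulas of Bochner [Bo] and Simons [Si]. For $n=1$, the logarithmic derivative of $S$ is already used as an invariant in [GGN].

## 2. A Euclidean lemma

Write $\Delta=\sum_k\partial_k^2$ and $|S|^2=\sum_{i,j}S_{ij}^2$. Repeated indices are not summed unless this is indicated.

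**Lemma 4.** *Let $S$ be a smooth, nowhere zero field of symmetric bilinear forms on an open ball $\Omega\subset\mathbb R^n$, with $\partial_kS_{ij}$ symmetric in $i,j,k$. Suppose that for all $y,z\in\Omega$ there are a Euclidean isometry $\sigma$ and a constant $c>0$ such that $\sigma(y)=z$ and $\sigma^*S=cS$ near $y$. Then either $S$ is constant, or*
$$S=\kappa\, e^{\langle a,x\rangle}\,a\otimes a \tag{2}$$
*for some nonzero $\kappa\in\mathbb R$ and nonzero $a\in\mathbb R^n$.*

*Proof.* Put $f=\log|S|$. Near $y$ we have $f\circ\sigma=f+\log c$, so $\sigma$ preserves $df$ and $S/|S|$. Hence each of the functions
$$|df|^2,\qquad \Delta f,\qquad \frac{\operatorname{tr}S}{|S|},\qquad \frac{S(\operatorname{grad}f,\operatorname{grad}f)}{|S|} \tag{3}$$
has the same value at $y$ and $z$, and so is constant on $\Omega$. The first two give
$$0=\tfrac12\Delta|df|^2=\sum_{i,j}(\partial_i\partial_jf)^2+\langle df,d\Delta f\rangle=\sum_{i,j}(\partial_i\partial_jf)^2 .$$
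Thus $a=\operatorname{grad}f$ is a constant vector. The symmetry of $\partial_kS_{ij}$ also gives
$$\partial_k^2S_{ij}=\partial_k\partial_iS_{kj}=\partial_i\partial_jS_{kk}. \tag{4}$$

*Suppose $a=0$.* Then $|S|$ is constant, and by (3) so is $\operatorname{tr}S$. Summing (4) over $k$ gives $\Delta S_{ij}=0$. Therefore
$$0=\tfrac12\Delta|S|^2=\sum_{i,j,k}(\partial_kS_{ij})^2,$$
and $S$ is constant.

*Suppose $a\ne0$.* Rotate the coordinates so that $a=(\alpha,0,\dots,0)$. Then $|S|=Ce^{\alpha x_1}$ and, by (3), $S_{11}=De^{\alpha x_1}$, with constants $C,D$. For $(i,j)\neq(1,1)$, equation (4) gives $\partial_1^2S_{ij}=\partial_i\partial_jS_{11}=0$. So on each segment parallel to the $x_1$-axis, the left side of
$$\sum_{(i,j)\ne(1,1)}S_{ij}^2=(C^2-D^2)\,e^{2\alpha x_1}$$
is a polynomial in $x_1$. As $\alpha\neq0$, both sides vanish. This proves (2). ∎

## 3. Proof of Theorem 1

Let $\theta=g(V,\cdot)$, a parallel one-form with kernel $V^\perp$. Write $R(A,B,C,D)=g(R(A,B)C,D)$. This tensor vanishes if any argument is $V$, or if its first two or its last two arguments lie in $V^\perp$. Hence
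$$S(X,Y)=R(X,Z,Z,Y),\qquad X,Y\in V^\perp,\quad\theta(Z)=1,$$
does not depend on $Z$, and defines a symmetric bilinear form on the Euclidean vector bundle $V^\perp/\mathbb RV$.

**Step 1: the curvature along a leaf.** At a point $p$, choose a basis $V,e_1,\dots,e_n,Z$ with the $e_i\in V^\perp$ orthonormal and $\theta(Z)=1$. Since $R(X,Y)=0$ for $X,Y$ tangent to the leaf through $p$, this basis extends locally to a frame that is parallel along the leaf. The fields $V,e_i$ are tangent to the leaf and commute. So a neighbourhood $P$ of $p$ in the leaf has coordinates $(v,x)\in I\times\Omega$, with $I$ an interval about $0$ and $\Omega$ a ball, such that $\partial_v=V$ and $\partial_i=e_i$.

In this frame, the only possibly nonzero components of $R$, up to its symmetries, are $S_{ij}=R(e_i,Z,Z,e_j)$. Hence the curvature operator has the same rank as $S$. Also, for $X$ tangent to $P$, we have $\nabla_XR=0$ exactly when all $X(S_{ij})$ vanish.

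Let $X,Y\in\{V,e_1,\dots,e_n\}$. Since $R$ vanishes on the parallel subbundle $\Lambda^2V^\perp$, we have $(\nabla_ZR)(X,Y)=0$. The second Bianchi identity therefore reads $(\nabla_XR)(Y,Z)=(\nabla_YR)(X,Z)$, and gives
$$X\big(S(Y,e_j)\big)=Y\big(S(X,e_j)\big).$$
Taking $X=V$ shows that $S_{ij}$ depends only on $x$. Taking $X=e_k$ and $Y=e_i$ shows that $\partial_kS_{ij}$ is totally symmetric.

**Step 2: isometries rescale $S$ by constants.** Let $J_A=R(\cdot,A)A$ be the Jacobi operator. If $\theta(A)=1$, then $J_A$ takes values in $V^\perp$, kills $V$, and induces $S$ on $V^\perp/\mathbb RV$. By scaling and continuity,
$$\operatorname{tr}(J_A^2)=|S|^2\,\theta(A)^4\qquad\text{for all }A\in TM .$$

Let $\phi$ be an isometry defined on a connected neighbourhood of a point $q$ with $S_q\neq0$. It preserves the left side of this identity, so $\phi^*\theta$ and $\theta$ have the same kernel at $q$. Both forms are parallel, so they differ by a constant factor $\lambda\ne0$. In particular $\phi$ preserves $V^\perp$ and $\mathbb RV$. Since $\theta(\phi_*Z)=\lambda$ and $\phi^*R=R$, we obtain
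$$\phi^*\theta=\lambda\theta,\qquad \phi^*S=\lambda^{-2}S. \tag{5}$$

**Step 3: conclusion.** Suppose $S_p\ne0$. By homogeneity $R$, and hence $S$, is nowhere zero on $P$. Given $y,z\in\Omega$, take a local isometry $\phi$ that sends $(0,y)\in P$ to $(0,z)\in P$.

By Step 2, $\phi$ maps a neighbourhood of $(0,y)$ in $P$ into $P$. There it preserves the flat connection of $P$, the direction of $\partial_v$, and the induced metric $\sum dx_i^2$. So it is affine in $(v,x)$ and acts on $x$ by a Euclidean isometry $\sigma$ with $\sigma(y)=z$. By (5), $\sigma^*S=\lambda^{-2}S$ near $y$.

Lemma 4 now shows that on $P$, either $S$ is constant or it has the form (2), which has rank one. Thus at each point where the curvature has rank greater than one, $\nabla_XR=0$ for all $X\in V^\perp$. Such points are dense, so by continuity this holds everywhere. ∎

## 4. The rank one case

Here we use the classical Brinkmann coordinates [Br, Sch]. Near each point of a pp-wave there are coordinates $(u,v,x)$ with $V=\partial_v$ and
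$$g=2\,du\,dv-2H(u,x)\,du^2+\sum_i dx_i^2 .$$
Writing subscripts on $H$ for partial derivatives, the only possibly nonzero covariant derivatives of the coordinate fields are
$$\nabla_{\partial_u}\partial_i=\nabla_{\partial_i}\partial_u=-H_i\partial_v,\qquad \nabla_{\partial_u}\partial_u=-H_u\partial_v+\sum_iH_i\partial_i. \tag{6}$$
In these coordinates $\theta=du$ and $S_{ij}=H_{ij}$.

### Proof of Theorem 2

Let $W$ be the nonempty open set of points at which $\nabla_XR\ne0$ for some $X\in V^\perp$. If $R$ vanishes at a point, then by homogeneity it vanishes on the whole leaf. Hence $S\neq0$ on $W$. Put $f=\log|S|$ wherever $S\ne0$.

**The metric on $W$.** Take Brinkmann coordinates in $W$, ranging over a product of two intervals and a ball. By (6), each slice $u=\mathrm{const}$ is a set $P$ as in Step 1. By Step 3, $S$ has the form (2) on each slice. Integrating $H_{ij}=S_{ij}$ gives
$$f=\langle a(u),x\rangle+b(u),\qquad H=\varepsilon|a|^{-2}e^f+\langle\beta(u),x\rangle+\gamma(u),$$
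with $a(u)\neq0$. The functions $a,b,\beta,\gamma$ are smooth because $f$ and $H$ are, and $\varepsilon=\operatorname{sign}\operatorname{tr}S$ is constant.

By (5), local isometries satisfy $\phi^*f=f-\log\lambda^2$. They therefore preserve the tensor $B=\nabla df+\varepsilon e^f\theta^2$. From (6),
$$B=2\,du\,\langle a',dx\rangle+\big(\langle a'',x\rangle+b''-\langle a,\beta\rangle\big)\,du^2 .$$

In any slice, choose two points at which $f$ has different values, and a local isometry $\phi$ taking one to the other. Then $\lambda^2\neq1$. At both points, $B(A,\cdot)$ induces a linear form of norm $|\theta(A)|\,|a'(u)|$ on $V^\perp/\mathbb RV$. Since $\phi$ preserves $B$ and multiplies $\theta$ by $\lambda$, we get $|a'(u)|=|\lambda|\,|a'(u)|$. Hence $a'(u)=0$.

This holds on every slice, so $a$ is constant and $B=(b''-\langle a,\beta\rangle)\,\theta^2$. The coefficient is the same at our two points, while $\phi^*\theta^2=\lambda^2\theta^2$. Therefore
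$$b''=\langle a,\beta\rangle,\qquad \nabla df=-\varepsilon e^f\theta^2. \tag{7}$$

Choose $\xi(u)\in\mathbb R^n$ with $\xi''=-\beta$. By (7), $\langle a,\xi\rangle+b$ is affine in $u$, so we can choose the initial data of $\xi$ to make it zero. The substitution
$$x=\bar x+\xi(u),\qquad v=\bar v-\langle\xi'(u),\bar x\rangle+h(u)$$
preserves the form of $g$ and replaces $H$ by
$$H(u,\bar x+\xi)+\langle\xi'',\bar x\rangle-h'-\tfrac12|\xi'|^2 .$$
For $h'=\gamma+\langle\beta,\xi\rangle-\frac12|\xi'|^2$, this equals $\varepsilon|a|^{-2}e^{\langle a,\bar x\rangle}$. An orthogonal change of $\bar x$ gives (1) with $\alpha=|a|$.

The number $\alpha$ is the norm of the form induced by $df$ on $V^\perp/\mathbb RV$, and $\varepsilon$ is the sign of $\operatorname{tr}S$. So both are well defined and locally constant on $W$.

**$W$ is all of $M$.** Let $\ell:[0,1]\to M$ be a geodesic with $\ell([0,1))\subset W$. Along $\ell$, the function $\theta(\ell')$ is constant and $|S|$ is bounded. By (7), $(f\circ\ell)''$ is bounded on $[0,1)$, and hence so is $f\circ\ell$. Thus $S\ne0$ at $\ell(1)$.

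By continuity, $df$ still has norm $\alpha>0$ on $V^\perp/\mathbb RV$ at $\ell(1)$. By Step 1 this implies $\ell(1)\in W$. So no geodesic leaves the open set $W$. Any two points of $M$ are joined by a broken geodesic, so $W=M$, and $\varepsilon,\alpha$ are constant. ∎

### Proof of Corollary 3

Suppose that $M$ is not a plane wave. By Theorem 2, the spaces $N=\{A: R(\cdot,\cdot)A=0\}$ form a subbundle of $TM$, locally spanned by the parallel fields $\partial_v,\partial_2,\dots,\partial_n$ of (1). Thus $N$ is parallel and flat, and the holonomy algebra annihilates it. Since $n\ge2$, each fibre of $N$ contains a spacelike line. This is a proper nondegenerate invariant subspace, contradicting indecomposability. ∎

## References

[BI] L. Bérard-Bergery and A. Ikemakhen, *On the holonomy of Lorentzian manifolds*, Proc. Sympos. Pure Math. 54 (1993), 27–40.

[BO] M. Blau and M. O'Loughlin, *Homogeneous plane waves*, Nuclear Phys. B 654 (2003), 135–176.

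[Bo] S. Bochner, *Vector fields and Ricci curvature*, Bull. Amer. Math. Soc. 52 (1946), 776–797.

[Br] H. W. Brinkmann, *Einstein spaces which are mapped conformally on each other*, Math. Ann. 94 (1925), 119–145.

[EM] S. El Bourkadi and M. W. Mansouri, *Left-invariant Kundt structures on almost abelian Lie groups*, arXiv:2611.34738.

[GGN] E. García-Río, P. Gilkey and S. Nikčević, *Homogeneity of Lorentzian three-manifolds with recurrent curvature*, Math. Nachr. 287 (2014), 32–47; arXiv:1210.7764.

[GL] W. Globke and T. Leistner, *Locally homogeneous pp-waves*, J. Geom. Phys. 108 (2016), 83–101; arXiv:1410.3572.

[GRV] E. García-Río, R. Rodríguez-Gigirey and R. Vázquez-Lorenzo, *Four-dimensional pp-wave Lie groups and harmonic curvature*, arXiv:2602.08650.

[JEK] P. Jordan, J. Ehlers and W. Kundt, *Strenge Lösungen der Feldgleichungen der allgemeinen Relativitätstheorie*, Akad. Wiss. Mainz, Abh. Math.-Nat. Kl. (1960), 21–105.

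[Sch] R. Schimming, *Riemannsche Räume mit ebenfrontiger und mit ebener Symmetrie*, Math. Nachr. 59 (1974), 129–162.

[SG] R. Sippel and H. Goenner, *Symmetry classes of pp-waves*, Gen. Relativity Gravitation 18 (1986), 1229–1243.

[Si] J. Simons, *Minimal varieties in Riemannian manifolds*, Ann. of Math. 88 (1968), 62–105.
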